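\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\RR}{\mathbb R}
\newcommand{\PX}[1]{\Pr\{#1\}}
\DeclareMathOperator{\loss}{loss}

\title{The Constant Term in Burnashev's Bound on the Expected Decoding Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Burnashev found the leading terms of the least expected time needed to send one of $M$ messages with error probability $\epsilon$ over a discrete memoryless channel with feedback. Berlin, Nakibo\u{g}lu, Rimoldi and Telatar gave a converse that splits every code into two phases, and Yavas recently identified the second-order term. We first determine the least expected time to within an explicit constant, for every $M$ and every $\epsilon$. We then determine its behavior up to an error that vanishes as $M$ grows, uniformly in $\epsilon$. The last term of the expansion is a constant for almost every channel and a periodic function for the others. Both results hold for every channel with positive capacity and finite Burnashev exponent.
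\end{abstract}

\section{Introduction}
When a discrete memoryless channel (DMC) is used with feedback, the receiver can postpone its decision until the evidence is sufficient. The basic quantity is then $T^*(M,\epsilon)$, the least expected decoding time with which one of $M$ equiprobable messages can be sent with error probability at most $\epsilon$. Equivalently, one may study $M^*(\ell,\epsilon)$, the largest number of messages compatible with expected decoding time $\ell$.

Let $C$ be the capacity and let $C_1=\max_{x,x'}D(p(\cdot|x)\|p(\cdot|x'))$. Burnashev~\cite{Bur76} showed that $T^*$ is asymptotic to $(\ln M)/C-(\ln\epsilon)/C_1$ as $M$ and $1/\epsilon$ grow. Yamamoto and Itoh~\cite{YI79} attained the two terms with a communication phase and a confirmation phase. Berlin, Nakibo\u{g}lu, Rimoldi and Telatar~\cite{BNRT} found the same phases in an arbitrary code. Their main theorem says that, for $0<\delta\le\frac12$,
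\begin{equation}\label{eq:bnrt}
T^*(M,\epsilon)\ge\Bigl(1-\delta-\frac\epsilon\delta\Bigr)\frac{\ln M}{C}-\frac{\ln\epsilon}{C_1}-\frac{\mathrm h(\delta)}C+\frac{\ln(\lambda\delta/4)}{C_1},
\end{equation}
where $\mathrm h$ is the binary entropy and $\lambda$ is the smallest transition probability. No choice of $\delta$ keeps the correction terms bounded as $M$ grows.

Later work has concentrated on these corrections. For fixed $\epsilon$, Polyanskiy, Poor and Verd\'u~\cite{PPV} proved that $\ln M^*=\ell C/(1-\epsilon)+O(\ln\ell)$. Yavas and Tan~\cite{YT} showed that the correction is at least $-(C/C_1)\ln\ell-\ln\ln\ell+O(1)$. The term $\ln\ln\ell$ is known to be unnecessary for channels with binary input and output~\cite{YPAW} and for symmetric binary-input channels~\cite{Yav26a}. The sharpest general result we know is due to Yavas~\cite{Yav26b}:
\begin{equation}\label{eq:yavas}
\ln M^*(\ell,\epsilon)=\frac{\ell C}{1-\epsilon}-(1+o(1))\frac C{C_1}\max\Bigl\{\ln\ell,\ln\frac1\epsilon\Bigr\},
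\end{equation}
provided that $\epsilon$ stays away from $1$ and $\ell^{-1}\ln(1/\epsilon)$ stays below and away from $C_1$.

We improve (\ref{eq:bnrt}) and (\ref{eq:yavas}) in two steps. Theorem~\ref{th:one} shows that, for all $M\ge2$ and $0<\epsilon<1$,
\begin{equation}\label{eq:first}
T^*(M,\epsilon)=(1-\epsilon)\Bigl(\frac{\ln M}C+\frac{\ln(\ln M+1/\epsilon)}{C_1}\Bigr)+O(1),
\end{equation}
with explicit constants that depend only on the channel. Theorem~\ref{th:two} then resolves the bounded term. For example, if the channel is nonlattice, as almost every channel is, there is a number $\kappa$ such that, for every fixed $\epsilon$,
\begin{equation}\label{eq:second}
\ln M^*(\ell,\epsilon)=\frac{\ell C}{1-\epsilon}-\frac C{C_1}\ln\frac{\ell}{1-\epsilon}-C\kappa+o(1).
\end{equation}
The same $\kappa$ governs vanishing error probabilities. For lattice channels it is replaced by a continuous periodic function. We obtain $\kappa$ as a limit of values of control problems, not in closed form.

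The idea behind (\ref{eq:first}) is the following. A code may use up its error allowance by giving up early, and Yavas~\cite{Yav26b} showed that for fixed $\epsilon$ good codes must do so. If errors made late have probability $\eta\le\epsilon$, they waste a time of order $\eta\ln M$, while confirmation takes a time $\ln(1/\eta)/C_1$. The best compromise has $1/\eta$ of order $\ln M+1/\epsilon$. To lose only a constant in this argument we split the code in two, as in~\cite{BNRT}, but we do so when the \emph{true} message reaches posterior probability $\frac12$. The receiver cannot observe this time, but a converse may use it.

For (\ref{eq:second}) we first separate off the end of the confirmation phase, which is a one-sided test. What remains is to minimize the capacity left unused before one message becomes dominant. We show that this minimum converges as $M$ grows, because a code for a large message set can be imitated on a suitable larger one at vanishing cost.

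\section{Channel Model and Likelihood Ratios}
The channel $p(y|x)$ has finite alphabets $\cX$ and $\cY$, and we assume $C>0$ and $C_1<\infty$. After unreachable outputs are deleted, $\lambda=\min p(y|x)$ is positive. Put $b=\ln(1/\lambda)$, so that $b\ge\ln2$ and $C\le C_1\le b$. Fix inputs $x_+,x_-$ with $D(p(\cdot|x_+)\|p(\cdot|x_-))=C_1$, and let $C_0>0$ be the reverse divergence. Let $Q$ be the capacity-achieving output distribution, and let $P^*$ be a capacity-achieving input distribution whose support $\cX^*$ is as large as possible. Define
\[
i(x;y)=\ln\frac{p(y|x)}{Q(y)},\qquad d(x)=C-D(p(\cdot|x)\|Q).
\]
Then $d\ge0$, with equality on $\cX^*$. We write $N=(\ln M)/C$ and $E[Z;\cA]=E[Z1_{\cA}]$. The letter $K$ denotes positive constants that depend only on the channel and may change from one occurrence to the next. The standard martingale theorems that we use are in~\cite{Dur}.

A code consists of inputs $X_n=f_n(W,Y^{n-1})$, a stopping time $T$ of the outputs with $E[T]<\infty$, and a decision $\hat W(Y^T)$. As in~\cite{PPV,YT,Yav26b}, all of these may depend on common randomness independent of $W$, and conditioning on $Y^n$ always includes this randomness. A stopping time of the outputs will be called a \emph{receiver time}. Let $\cC=\{\hat W=W\}$, let $\cE$ be its complement, and let $P_e=\PX{\cE}$. If $W$ has distribution $\pi$ and an error costs as much as $L$ channel uses, the least possible cost is
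\[
V(\pi,L)=\inf\,(E[T]+LP_e).
\]
We write $M$ in place of $\pi$ for the uniform distribution on $M$ messages.

Let $\pi_n$ be the posterior distribution of $W$ given $Y^n$, and put
\[
S_n=\sum_{k\le n}i(X_k;Y_k),\qquad R_n=\ln\frac{P(Y^n)}{\prod_{k\le n}Q(Y_k)},\qquad U_n=\ln\frac{\pi_n(W)}{1-\pi_n(W)},
\]
where $P$ is the output law given the common randomness. Each of these changes by at most $b$ in one step, and Bayes' rule reads
\begin{equation}\label{eq:bayes}
\ln\pi_n(W)=\ln\pi_0(W)+S_n-R_n.
\end{equation}
The process $e^{-R_n}$ is a martingale with respect to $Y^n$. With respect to $(W,Y^n)$, the processes $e^{-S_n}$, $e^{-U_n}$ and $\hat S_n-nC$ are martingales, where $\hat S_n=S_n+\sum_{k\le n}d(X_k)\ge S_n$. The drift of $U_n$ is the divergence between a row of the channel and a mixture of rows (compare~\cite{NJW}). By convexity, $U_n-nC_1$ is therefore a supermartingale.

Call a random variable $Z$ \emph{small} if $\PX{Z\ge z}\le e^{-z}$ for all $z>0$. This holds if $E[e^Z]\le1$. It also holds if $Z=\sup_nZ_n$ and $e^{Z_n}$ is a supermartingale starting at $1$. Integrating the tail bound shows that, for every event $\cA$,
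\begin{equation}\label{eq:small}
E[Z^+;\cA]\le\chi(\PX{\cA}),\qquad \chi(q)=q\ln(e/q).
\end{equation}
On $[0,1]$ the function $\chi$ is increasing and concave, and $q\le\chi(q)\le1$.

\section{Expected Decoding Time to Within a Constant}
In the following lemma the message is uniform. We allow a general starting time because the lemma will be used twice.

\begin{lemma}\label{lem:phases}
Let $\sigma\le T$ be a receiver time, and let $\cA$ be an event determined by $(W,Y^\sigma)$ on which $U_\sigma\le0$. Let $\tau$ be the first $n\ge\sigma$ with $U_n\ge0$ or $n=T$. Let $\cL$ be an event determined by $Y^T$, and put $\eta=\PX{\cE\cap\cL}$. Then, with $0\ln(1/0)=0$,
\begin{align}
E[S_\tau-S_\sigma;\cA\cap\cC]&\ge E[-\ln\pi_\sigma(W);\cA\cap\cC]-3\chi(\PX{\cA}),\label{eq:comm}\\
C_1E[T-\tau;\cA]&\ge\PX{\cA\cap\cC\cap\cL}\ln(1/\eta)-(b+2)\chi(\PX{\cA}).\label{eq:conf}
\end{align}
\end{lemma}
\begin{IEEEproof}
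Since $\pi_\tau(W)\ge\pi_T(W)/2$, equation (\ref{eq:bayes}) gives
\[
S_\tau-S_\sigma\ge-\ln\pi_\sigma(W)-\ln2+\ln\pi_T(W)-\sup_{n\ge\sigma}(R_\sigma-R_n).
\]
The supremum is small. So is $-1_{\cC}\ln\pi_T(W)$, because $E[1/\pi_T(W);\cC]=1$. Now (\ref{eq:comm}) follows from (\ref{eq:small}).

Optional stopping gives $C_1E[T-\tau;\cA]\ge E[U_T-U_\tau;\cA]$. Conditioning on $Y^T$ shows that $E[e^{-U_T};\cC\cap\cL]=\eta$, so $1_{\cC\cap\cL}(\ln(1/\eta)-U_T)$ is small. On $\cA\cap\cC\cap\cL$ use this fact and $U_\tau\le b$. On the rest of $\cA$ use the fact that $U_\tau-U_T$ is small. This proves (\ref{eq:conf}).
\end{IEEEproof}

Take $\sigma=0$ and let $\cA$ be the sure event. Put
\[
n_0=\frac{\ln(M/2)}{2b},\qquad\cL=\{T\ge n_0\},\qquad q=\PX{\cC\cap\cL}.
\]
Before time $n_0$ every posterior probability is less than $(2M)^{-1/2}\le\frac12$. Hence $\tau\ge n_0$ on $\cL$, and
\begin{equation}\label{eq:early}
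\PX{\cC\setminus\cL}\le(2M)^{-1/2}\PX{\cL^c}\le\sqrt{2/M}\,P_e.
\end{equation}
Given the past, an increment of $\hat S_n$ has mean $C$ and lies in an interval of length $2b$. By Hoeffding's lemma, $\exp\{(C/b^2)(nC/2-\hat S_n)\}$ is a supermartingale. Therefore
\[
E[\hat S_\tau;\cE]\ge\tfrac C2E[\tau;\cE]-b^2/C\ge C\eta n_0/2-b^2/C.
\]
Since $CE[\tau]=E[\hat S_\tau]$, this bound and Lemma~\ref{lem:phases} give
\begin{equation}\label{eq:master}
E[T]\ge(1-P_e)N+\frac{\eta n_0}2+\frac{q\ln(1/\eta)}{C_1}-\frac3C-\frac{b^2}{C^2}-\frac{b+2}{C_1}.
\end{equation}

It remains to eliminate $\eta$. Suppose $P_e\le\epsilon$, and put $\zeta=\ln M+1/\epsilon$ and $z=1+\eta\ln M$, so that $\eta\zeta\le z$. We have $\epsilon\ln\zeta\le(1+\ln M)/e\le\sqrt{M/2}$, so (\ref{eq:early}) gives
\[
q\ln(1/\eta)\ge q\ln\zeta-\ln z\ge(1-\epsilon)\ln\zeta-1-\ln z.
\]
Minimizing over $z$ and using $C_1\le b$, we also have
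\[
\frac{\eta n_0}2-\frac{\ln z}{C_1}\ge\frac{z-2}{4b}-\frac{\ln z}{C_1}\ge-\frac{\ln(4b/C_1)}{C_1}.
\]
Consequently
\begin{equation}\label{eq:lower}
E[T]\ge(1-\epsilon)\Bigl(N+\frac{\ln\zeta}{C_1}\Bigr)-K_1,\qquad K_1=\frac3C+\frac{b^2}{C^2}+\frac{b+3+\ln(4b/C_1)}{C_1}.
\end{equation}

The matching code is a sequential Yamamoto--Itoh scheme, like that of~\cite{YT}. The difference is that candidates are tested early and repeatedly, and a rejection costs only a constant.

\begin{lemma}\label{lem:code}
For every $\pi$ and $L>1$ there is a code with $P_e\le2/L$ and
\[
E[T]\le\frac{H(\pi)}C+\frac{\ln L}{C_1}+K_2-2,\qquad K_2=2+\frac{2b}C+\frac b{C_1}+\frac{4b}{C_0}.
\]
In particular, $V(\pi,L)\le H(\pi)/C+(\ln L)/C_1+K_2$.
\end{lemma}
\begin{IEEEproof}
Give each message an infinite i.i.d.\ $P^*$ codeword. During communication the sender transmits successive symbols of its codeword. The score of $w$ is the sum of $i(x;y)$ along the codeword of $w$ and the outputs received during communication. If $w$ has been rejected $j$ times and its score is at least $\ln(2^j/\pi(w))$, communication pauses and $w$ is tested. Simultaneous candidates are tested in turn. In a test the sender repeats $x_+$ if $W=w$ and $x_-$ otherwise. The receiver decodes $w$ when the log-likelihood ratio of the test reaches $\ln L$, and rejects $w$ when it falls to $-\ln2$.

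Imagine that the procedure continues until $W$ itself is accepted. This can only lengthen it. The exponential of the score of a false message is a martingale of mean one. Hence the expected number of false tests is at most $\sum_w\sum_{j\ge0}\pi(w)2^{-j}=2$. Each ends in acceptance with probability at most $1/L$ and, by Wald's identity, has mean length at most $2b/C_0$.

A test of $W$ ends in rejection with probability at most $\frac12$. The number of such rejections thus has mean at most $1$, and it is independent of the scores. By Wald's identity, communication has mean length at most $(H(\pi)+\ln2+b)/C$. The log-likelihood ratios of all the tests of $W$ add up to at most $\ln L+b$, so their total mean length is at most $(\ln L+b)/C_1$.
\end{IEEEproof}

Take $L=2\zeta$. Following~\cite{PPV}, use this code with probability $1-\epsilon+1/\zeta$, and otherwise stop at time zero. The error probability is at most $\epsilon$. Since $(N+(\ln\zeta)/C_1)/\zeta+(\ln2)/C_1\le3/C$, this code and (\ref{eq:lower}) prove the following.

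\begin{theorem}\label{th:one}
For every DMC with $C>0$ and $C_1<\infty$, every $M\ge2$ and every $0<\epsilon<1$,
\[
-K_1\le T^*(M,\epsilon)-(1-\epsilon)\Bigl(\frac{\ln M}C+\frac{\ln(\ln M+1/\epsilon)}{C_1}\Bigr)\le K_2+\frac3C.
\]
\end{theorem}

The theorem also holds for deterministic codes if $2/\lambda$ is added on the right. Indeed, by Carath\'eodory's theorem it suffices to mix three deterministic codes. To choose among them, repeat one input and read the outputs as the arithmetic-code expansion of a uniform number. The choice is still open after $n$ steps with probability at most $2(1-\lambda)^n$.

\section{One-Sided Hypothesis Testing with Feedback}
To go beyond Theorem~\ref{th:one} we must account exactly for the end of the confirmation phase. Lorden~\cite{Lor77} used one-sided tests for the same purpose, with finitely many hypotheses and no choice of inputs.

A \emph{test} chooses a pair $(x_n,x_n')$ at each step, as a function of the past and of independent randomness, and observes $Y_n\sim p(\cdot|x_n)$. It ends at a stopping time $T$ of finite mean. Put
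\[
\Sigma_n=\sum_{k\le n}\ln\frac{p(Y_k|x_k)}{p(Y_k|x_k')},\qquad v(r)=\inf_{\text{tests}}E[T+e^{r-\Sigma_T}].
\]
Concatenating tests and conditioning on the first step give, respectively,
\begin{align}
v(r)&\le E[T+v(r-\Sigma_T)]\quad\text{for every test},\label{eq:concat}\\
v(r)&=\min\Bigl\{e^r,\ 1+\min_{x_1,x_1'}E[v(r-\Sigma_1)]\Bigr\}.\label{eq:bellman}
\end{align}
We also have
\begin{equation}\label{eq:vbounds}
r/C_1-K\le v(r)\le r^+/C_1+K.
\end{equation}
The lower bound follows from Jensen's inequality and $E[\Sigma_T]\le C_1E[T]$. For the upper bound, use $(x_+,x_-)$ until $\Sigma_n\ge r$.

Let $\Lambda_1$ be the closed subgroup of $\RR$ generated by the numbers $\ln(p(y|x_+)/p(y|x_-))$.

\begin{lemma}\label{lem:omega}
There is a continuous function $\omega$, invariant under $\Lambda_1$, such that $v(r)=r/C_1+\omega(r)+o(1)$ as $r\to\infty$.
\end{lemma}
\begin{IEEEproof}
The function $v$ is concave and nondecreasing in $e^r$. With (\ref{eq:vbounds}), this shows that $f(r)=v(r)-r/C_1$ is bounded and Lipschitz on $[1,\infty)$. Let $Z$ be the increment of $\Sigma$ for the pair $(x_+,x_-)$. By (\ref{eq:bellman}), $E[f(r-Z)]-f(r)\ge0$. The integrals of this difference over subintervals of $[1+b,\infty)$ telescope and are uniformly bounded. Being Lipschitz, the difference tends to zero.

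Let $r_j\to\infty$ in $\Lambda_1$. Along a subsequence, $f(r_j+\cdot)$ converges locally uniformly to a bounded continuous $\omega$ with $\omega(r)=E[\omega(r-Z)]$. The Choquet--Deny theorem~\cite{CD} states that such a function is invariant under translation by every point in the support of $Z$. So $\omega$ is invariant under $\Lambda_1$.

Given $\delta>0$, we have $f-\omega\le\delta$ on $[r_j-b,r_j]$ for some large $j$. Start a random walk with steps $-Z$ at any $r>r_j$. It enters this interval almost surely, and until then $f-\omega$ is a bounded submartingale along it. Hence $f(r)-\omega(r)\le\delta$. It follows that every other subsequential limit is at most $\omega$. By symmetry all the limits coincide.
\end{IEEEproof}

\section{Expected Decoding Time and Unused Capacity}
For a code with prior $\pi$ and a receiver time $\sigma$ of finite mean, define
\[
\loss(\sigma)=E[\sigma]-\frac{H(\pi)-E[H(\pi_\sigma)]}C.
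\]
Let $I_n$ be the mutual information between $X_n$ and $Y_n$ given the realized $Y^{n-1}$. By (\ref{eq:bayes}) and optional stopping,
\begin{equation}\label{eq:loss}
C\loss(\sigma)=E\Bigl[R_\sigma+\sum_{n\le\sigma}d(X_n)\Bigr]=E\Bigl[\sum_{n\le\sigma}(C-I_n)\Bigr].
\end{equation}
In particular, the loss is nonnegative and nondecreasing in $\sigma$.

Call a most probable message under $\pi$ the \emph{leader}. If its probability is $\rho$, put $u(\pi)=\ln(\rho/(1-\rho))$. Fix $t\in\RR$, let $\phi(u)=\omega(t-u)-u/C_1$, and fix $a\ge2$ so large that $\phi\le K_2$ on $[a-1,\infty)$. Choose a continuous $\psi$ that equals $\phi$ on $[a,a+b]$, equals $K_2$ outside $[a-1,a+b+1]$, and lies between $\phi$ and $K_2$ elsewhere. Define
\begin{equation}\label{eq:G}
G(\pi)=\inf\,\bigl(\loss(\sigma)+E[\psi(u(\pi_\sigma))]\bigr),
\end{equation}
where the infimum is over encoders and receiver times of finite mean. Then $\min\psi\le G\le K_2$. The next lemma reduces the coding problem to this bounded one.

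\begin{lemma}\label{lem:reduce}
Let $M,L\to\infty$ with $\ln L\to t$ modulo $\Lambda_1$, and put $F=N+(\ln L)/C_1+G(M)$. Then
\[
\limsup\,\bigl|V(M,L)-\min\{L,F\}\bigr|\le Kae^{-a}.
\]
\end{lemma}
\begin{IEEEproof}
Throughout the proof, $o(1)$ refers to the limit with $a$ fixed.

\emph{Upper bound.} Stopping at once gives $V\le L$, and concatenation gives $V(M,L)\le E[\sigma+V(\pi_\sigma,L)]$. It therefore suffices to prove that, uniformly in $\pi$,
\begin{equation}\label{eq:up}
V(\pi,L)\le\frac{H(\pi)}C+\frac{\ln L}{C_1}+\psi(u)+Kae^{-a}+o(1),\qquad u=u(\pi).
\end{equation}
By Lemma~\ref{lem:code} we may assume $a-1\le u\le a+b+1$. Put $r=\ln L-u$ and follow the minimizers in (\ref{eq:bellman}) at the states $r-\Sigma_n$. The leader sends $x_n$ and every other message sends $x_n'$. Decode the leader when $v(r-\Sigma_n)=e^{r-\Sigma_n}$. If $\Sigma_n\le-u$ occurs first, abandon the test and apply Lemma~\ref{lem:code} to the posterior. Let $\nu$ be the length of the test. The entropy term of that lemma contributes at most $H(\pi)/C$ on average.

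A minimizing pair has distinct rows. So if $W$ is not the leader, $\Sigma_n$ has drift at most $-1/K$ and $\nu$ has mean at most $Ka$. Write $E_+$ for expectation given that $W$ is the leader. Under $E_+$ the process $n+v(r-\Sigma_n)$ is a nonnegative martingale up to $\nu$, so $E_+[\nu+v(r-\Sigma_\nu)]\le v(r)$. By a change of measure, wrong acceptance of the leader costs $\rho E_+[v(r-\Sigma_\nu);\text{accept}]$. Abandonment has probability at most $e^{-u}$ under $E_+$, and on this event $(\ln L)/C_1+K_2\le v(r-\Sigma_\nu)+K$. Altogether,
\[
V(\pi,L)\le\frac{H(\pi)}C+\rho\bigl(v(r)+Ke^{-u}\bigr)+(1-\rho)\Bigl(\frac{\ln L}{C_1}+Ka\Bigr).
\]
Lemma~\ref{lem:omega} now gives (\ref{eq:up}).

\emph{Lower bound, step 1: removing early decisions.} Consider a code of cost $J=E[T]+LP_e$, and let $\cL=\{T\ge n_0\}$. If $\PX{\cL}>0$, repeat the code until $\cL$ occurs, each time with fresh common randomness and a fresh uniform relabeling of the messages. The resulting code has cost $J'=(E[T]+L\PX{\cE\cap\cL})/\PX{\cL}$. If $\PX{\cL}=0$, put $J'=\infty$. By (\ref{eq:early}),
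\[
J\ge\min\{J',L(1-M^{-1/2})\}.
\]
If $L(1-M^{-1/2})<F$, then $L=O(N)$ and $LM^{-1/2}\to0$. So it suffices to treat codes with $T\ge n_0$ always. We may also assume $J\le\min\{L,F\}$.

For such a code (\ref{eq:master}) gives
\[
J\ge N+(L-N+n_0/2)P_e+\frac{\ln(1/P_e)}{C_1}-K.
\]
If $L\le N$ and $M$ is large, the right side exceeds $L$ for every $P_e$. Hence $L>N$, and then $L-N+n_0/2\ge L/K$. Comparison with $J\le F$ gives $LP_e/K-\ln(LP_e)/C_1\le K$. We conclude that
\begin{equation}\label{eq:pe}
L>N,\qquad P_e\le K/L.
\end{equation}

Let $\sigma$ be the first $n$ with $u(\pi_n)\ge a$ or $n=T$. From now on $\rho$, $u$ and the leader $w^*$ refer to $\pi_\sigma$. Put
\[
\cB=\{u\ge a\},\quad\cD=\cB\cap\{W=w^*\},\quad\cD'=\cB\setminus\cD,\quad h=-\ln\pi_\sigma(W).
\]
On $\cB$ we have $a\le u\le a+b$. Moreover $\PX{\cD'}\le e^{-a}$ and $\PX{\cB^c}\le(1+e^a)P_e$. By definition,
\begin{equation}\label{eq:sigma}
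E[\sigma]=N+\loss(\sigma)-E[h]/C.
\end{equation}

\emph{Step 2: entropy left on the error event.} Put $h_0=\infty$ if $L>N^2$, and $h_0=N^{3/4}$ otherwise. Since $E[e^h]=M$, the variable $h-\ln M$ is small. In both cases, (\ref{eq:small}) and (\ref{eq:pe}) give
\begin{equation}\label{eq:herr}
E[h;\cE]/C\le L\PX{\cE,\ h>h_0}+o(1).
\end{equation}
We claim also that
\begin{equation}\label{eq:light}
\PX{h>h_0}\ln L\to0.
\end{equation}
Only the case $L\le N^2$ needs proof. Here Fano's inequality and $J\le F$ give $\loss(\sigma)\le\loss(T)=O(\ln N)$. On $\cD$, equation (\ref{eq:bayes}) gives
\[
C(N-\sigma)^+\le\ln2+\max_{n\le N}(\hat S_n-nC)+\sup_n(-R_n).
\]
The right side has mean $O(\sqrt N)$ by Doob's inequality. As $\rho\ge\frac12$ on $\cB$,
\[
E[(N-\sigma)^+]\le N\PX{\cB^c}+2E[(N-\sigma)^+;\cD]=O(\sqrt N).
\]
Thus $E[h]=O(\sqrt N)$ by (\ref{eq:sigma}), and Markov's inequality proves (\ref{eq:light}).

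\emph{Step 3: the leader is wrong.} Apply Lemma~\ref{lem:phases} with $\cA=\cD'$ and $\cL$ the sure event. We have $CE[\tau-\sigma;\cD']\ge E[S_\tau-S_\sigma;\cD']$, and on $\cD'\cap\cE$ we use the fact that $S_\sigma-S_\tau$ is small. With (\ref{eq:pe}) we obtain
\begin{equation}\label{eq:wrong}
E[T-\sigma;\cD']\ge\frac{E[h;\cD'\cap\cC]}C+\PX{\cD'}\frac{\ln L}{C_1}-Kae^{-a}-o(1).
\end{equation}

\emph{Step 4: the leader is right.} Condition on an outcome of $Y^\sigma$ in $\cB$, and let a subscript indicate the message sent. Put $r=\ln L-u$ and $\alpha=P_{w^*}(\cE)$. For $w\ne w^*$, the inputs assigned to $w^*$ and $w$ between $\sigma$ and $T$ define a test. In (\ref{eq:concat}), bound $v$ by (\ref{eq:bellman}) when $\hat W=w^*$ and by (\ref{eq:vbounds}) otherwise. The final value of $-\Sigma$ is small, so
\[
v(r)\le E_{w^*}[T-\sigma]+e^rP_w(\hat W=w^*)+K\alpha\ln L+K\chi(\alpha).
\]
Multiply by $e^u\pi_\sigma(w)$ and sum over those $w\ne w^*$ with $-\ln\pi_\sigma(w)\le h_0$. The weights add up to a number between $\rho-e^{a+b}\PX{h>h_0\mid Y^\sigma}$ and $\rho$. Now average over $\cB$. Using $E[\alpha;\cB]\le2P_e$, the concavity of $\chi$, (\ref{eq:light}) and Lemma~\ref{lem:omega}, we get
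\begin{align}
E[T-\sigma;\cD]+L\PX{\cE,\ h\le h_0}&\ge E[\rho\,v(\ln L-u);\cB]-o(1)\nonumber\\
&\ge\PX{\cD}\frac{\ln L}{C_1}+E[\psi(u)]-Kae^{-a}-o(1).\label{eq:right}
\end{align}

Finally, combine (\ref{eq:sigma}), (\ref{eq:herr}), (\ref{eq:wrong}) and (\ref{eq:right}). Two parts of $E[h]$ are not cancelled. The first is $E[h;\cD\cap\cC]\le e^{-a}$. The second is $E[h;\cC\setminus\cB]\le\chi(\PX{\cB^c})=o(1)$, where we used that $\sigma=T$ off $\cB$. Since $\PX{\cB^c}\ln L\to0$, we obtain
\[
J\ge N+\frac{\ln L}{C_1}+\loss(\sigma)+E[\psi(u)]-Kae^{-a}-o(1)\ge F-Kae^{-a}-o(1).
\]
This proves the lower bound.
\end{IEEEproof}

\section{Enlarging the Message Set}
In this section $a$ and $t$ are fixed, and we compare $G(M)$ with $G(m)$ for $M\ge m$. We shall steer the posterior on $M$ messages close to one that a good code for $m$ messages produces, at almost no additional loss. We begin by showing that closeness is enough.

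For nonnegative vectors $\pi$ and $\pi'$, let $\Delta(\pi,\pi')$ be the $\ell^1$ distance between their decreasing rearrangements, padded with zeros.

\begin{lemma}\label{lem:cont}
The function $G$ is uniformly continuous with respect to $\Delta$ on the set of all finite probability vectors.
\end{lemma}
\begin{IEEEproof}
Relabel the messages so that $\|\pi-\pi'\|_1\le\delta^3$, with $\delta$ close to zero. The set $\cJ=\{w:\pi'(w)>(1+\delta)\pi(w)\}$ has $\pi'(\cJ)\le2\delta^2$. Take an encoder and a time $\sigma$ that attain $G(\pi)$ to within $\delta$. Their loss is at most $K_2-\min\psi+1$. For $\pi'$ use the same encoder, except that messages in $\cJ$ send new i.i.d.\ $P^*$ codewords. Raise an alarm when the posterior probability of $\cJ$ exceeds $\delta$. This happens with probability at most $2\delta$. Let $\sigma'$ be the earlier of $\sigma$ and the alarm.

Let $\mathsf P$ and $\mathsf P'$ be the joint laws of the message, all the common randomness and the outputs in the two systems. On $\{W\notin\cJ\}$ we have $\mathsf P'\le(1+\delta)\mathsf P$. Before the alarm, the likelihood ratio of the two output laws is therefore at most $(1+\delta)/(1-\delta)$. It follows that $\sigma'$ has finite mean under $\mathsf P'$ and that
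\[
R'_{\sigma'}\le R_{\sigma'}+3\delta+b\,1_{\{\text{alarm}\}},
\]
where $R$ and $R'$ are computed from the old and the new output law.

Put $\Xi=R_{\sigma'}+\sum_{n\le\sigma'}d(X_n)$. Under $\mathsf P'$ given $W\in\cJ$, the outputs are i.i.d.\ $Q$ and $d(X_n)=0$. Thus $\sup_nR_n$ is small, and this event contributes at most $2\delta^2$ to the mean of $\Xi$. The restriction of $\mathsf P'$ to $\{W\notin\cJ\}$ is $(1+\delta)\mathsf P$ minus a measure of mass at most $3\delta$ that is dominated by $2\mathsf P$. Under $\mathsf P$, the variable $\Xi$ has mean at most $C\loss(\sigma)$, and $-\Xi\le\sup_n(-R_n)$ is small. By (\ref{eq:loss}), the new loss is at most $(1+\delta)\loss(\sigma)+K\chi(3\delta)$.

The two joint laws of the message and the stopped observation are within $O(\delta)$ in total variation. Hence the final posteriors can be coupled to be within $O(\delta)$ in mean $\ell^1$ distance. Since $\psi(u(\pi))$ is a continuous function of $\max_w\pi(w)\in[0,1]$, the difference of the terminal costs tends to zero with $\delta$, uniformly. Exchanging $\pi$ and $\pi'$ completes the proof.
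\end{IEEEproof}

The distance $\Delta$ is controlled by the law of the single number $\pi(W)$. Put $\mu_\pi(r)=\#\{w:\pi(w)>r\}$ for $r>0$, so that $\Delta(\pi,\pi')=\|\mu_\pi-\mu_{\pi'}\|_1$. For a positive random variable $Z$, put $\mu_Z(r)=E[1/Z;Z>r]$. This is the density of a point chosen uniformly from $[0,Z]$, and $\mu_\pi=\mu_{\pi(W)}$ when $W\sim\pi$. For any coupling of $Z$ and $Z'$ it follows that
\begin{equation}\label{eq:spec}
\|\mu_Z-\mu_{Z'}\|_1\le2E[\min\{1,|\ln Z-\ln Z'|\}].
\end{equation}

By (\ref{eq:bayes}), our task is thus to steer the conditional law of $S_n$ given the outputs. We first do so without messages. An \emph{input process} is a sequence $(X_n,Y_n)$ with $\PX{Y_n=y\mid X^n,Y^{n-1}}=p(y|X_n)$. It can be realized as $X_n=f_n(\Theta,Y^{n-1})$ with a private random seed $\Theta$. We define $S_n$ and $R_n$ for it as before.

Let $\Lambda_0$ be the closed subgroup of $\RR$ generated by the numbers $i(x;y)$ with $x\in\cX^*$. Let $\Gamma\subset\Lambda_0$ be the countable group generated by the differences $i(x;y)-i(x';y)$ with $x,x'\in\cX^*$. Both are nontrivial because $C>0$.

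The next lemma moves $S_n$ to a prescribed level, however distant, with no loss and with a spread that stays bounded. It applies posterior matching~\cite{SF} to $S_n$ instead of to a message.

\begin{lemma}\label{lem:track}
For every $\delta>0$ there is a constant $K_\delta$ with the following property. If $s\ge0$ is within $\delta$ of $\Lambda_0$, there are an input process with inputs in $\cX^*$ and i.i.d.\ $Q$ outputs, and a receiver time $\nu$ of finite mean, such that $s-S_\nu$ is within $2\delta$ of $\Gamma$ and
\[
\PX{|S_\nu-s|>z}\le K_\delta z^{-2}\qquad\text{for all }z\ge1.
\]
\end{lemma}
\begin{IEEEproof}
Choose $y_0$ such that $p(y_0|x)$ is not constant on $\cX^*$, and order $\cX^*$ by this quantity. Let $F_n(r)=\PX{S_n\le r\mid Y^n}$. The sender draws $\xi_n$ uniformly from $[F_n(S_n-),F_n(S_n)]$ and takes for $X_{n+1}$ the $\xi_n$-quantile of $P^*$. Given $Y^n$, the variable $\xi_n$ is uniform on $[0,1]$, so the outputs are i.i.d.\ $Q$. Let $c_n$ be the least median of $F_n$, and measure the spread by
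\[
\Psi_n=\int\bigl(F_n(r)(1-F_n(r))\bigr)^{1/3}\,dr.
\]
Restricting the integral to $[c_n-z,c_n)$ and to $[c_n,c_n+z]$ shows that
\begin{equation}\label{eq:tail}
\PX{|S_n-c_n|>z\mid Y^n}\le4(\Psi_n/z)^3.
\end{equation}

Fix $Y^n$ and $r$ with $F=F_n(r)\in(0,1)$. Let $q_0$ and $q_1$ be the laws of $Y_{n+1}$ given $S_n\le r$ and given $S_n>r$. Then $q_1(y_0)-q_0(y_0)$ is the difference between the averages over $[F,1]$ and $[0,F]$ of a fixed nondecreasing, nonconstant step function. It is continuous and positive in $F$, with positive limits at $0$ and $1$. Hence $\sum_y\sqrt{q_0(y)q_1(y)}\le\theta_0$ for some channel constant $\theta_0<1$. For $F'=\PX{S_n\le r\mid Y^{n+1}}$, Bayes' rule gives
\[
E\bigl[\sqrt{F'(1-F')}\mid Y^n\bigr]\le\theta_0\sqrt{F(1-F)}.
\]
By Jensen's inequality the same holds for cube roots, with $\theta=\theta_0^{2/3}$. Also $F'(r-b)\le F_{n+1}(r)\le F'(r+b)$. Comparing the integrands on each side of the median of $F'$, we get
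\[
E[\Psi_{n+1}\mid Y^n]\le\theta\Psi_n+2b.
\]

Put $A=4b/(1-\theta)$, and let $0=\nu_0<\nu_1<\cdots$ be the times at which $\Psi_n\le A$. The last bound is at most $\frac{1+\theta}2\max\{\Psi_n,A\}$. Therefore $\PX{\nu_{k+1}-\nu_k>j\mid Y^{\nu_k}}\le(\frac{1+\theta}2)^j$. Applying (\ref{eq:tail}) at $\nu_k$ and at $\nu_{k+1}$ gives
\begin{equation}\label{eq:jump}
\PX{|c_{\nu_{k+1}}-c_{\nu_k}|>z\mid Y^{\nu_k}}\le Kz^{-3}.
\end{equation}

The martingale $S_n-nC$ has bounded increments. By Azuma's inequality, applied from the first entrance, $S_n$ spends an expected time at most $K$ in any unit interval. By (\ref{eq:tail}), $S_{\nu_k}$ is within $2A$ of $c_{\nu_k}$ with conditional probability at least $\frac12$. So the expected number of $k$ with $c_{\nu_k}$ in a given unit interval is also at most $K$.

Let $\nu'$ be the first $\nu_k$ with $c_{\nu_k}\ge s$. It has finite mean, since the expected number of $k$ with $c_{\nu_k}<s$ is at most $2\sum_n\PX{S_n\le s}<\infty$. Summing (\ref{eq:jump}) over the unit intervals below $s$ gives
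\[
\PX{c_{\nu'}>s+z}\le K\sum_{j\ge0}(j+z)^{-3}\le Kz^{-2}.
\]
With (\ref{eq:tail}), this is the required tail bound at time $\nu'$. If $\Gamma$ is dense, take $\nu=\nu'$.

Otherwise $\RR/\Gamma$ is a circle. Modulo $\Gamma$ we have $S_n=\sum_{k\le n}i(x_0;Y_k)$ for any fixed $x_0\in\cX^*$, so the receiver observes a random walk on this circle. A closed subsemigroup of a compact group is a group, so the finite sums of its steps are dense in $\Lambda_0/\Gamma$. From any position, some output word of length bounded in terms of $\delta$ therefore brings $s-S_n$ within $2\delta$ of $\Gamma$. Let $\nu$ be the first time from $\nu'$ on at which this holds. Then $\nu-\nu'$ has a geometric tail, uniformly in $s$, and the tail bound persists.
\end{IEEEproof}

The remaining offset $s-S_\nu$ is known to the sender. We now show that the sender can remove it while producing exactly the output law of a given process, as long as that process uses nearly all of the capacity.

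\begin{lemma}\label{lem:shift}
Let $(X_n,Y_n)$ be an input process with $I(X_n;Y_n|Y^{n-1})\to C$, and let $\gamma\in\Gamma$ and $\delta>0$. On an extension of the probability space there is an input process $(X_n',Y_n)$, with the same outputs, such that $d(X_n')=d(X_n)$ for all $n$ and
\[
\PX{|S_n'-S_n-\gamma|<\delta\text{ for all large }n}\ge1-\delta.
\]
\end{lemma}
\begin{IEEEproof}
Write $I(P)$ for the mutual information of the input distribution $P$. There is a $c\in(0,C)$ such that $I(P)>C-c$ implies $P\ge cP^\circ$ for some capacity-achieving $P^\circ$. Otherwise, counterexamples with $c\to0$ would converge along a subsequence to a capacity-achieving $P^\circ$, and would eventually dominate $P^\circ/2$.

Let $O_n=X_n$ if $X_n\notin\cX^*$, and let $O_n$ be a blank otherwise. Since $I(X_n;Y_n)\to C$ and $\cX^*$ is maximal, $H(O_n)\to0$. Fix an integer $B$. Let $\cG_n$ be generated by $Y^{n-1}$, $O^n$ and the values $S_{kB}$ with $kB<n$. Let $P_n$ and $Q_n$ be the laws of $X_n$ and $Y_n$ given $\cG_n$. An increment of $S$ over $B$ steps takes at most $(B+1)^{|\cX||\cY|}$ values. Side information reduces the entropy of $Y^n$ by at most its own entropy, so
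\[
\sum_{k\le n}E[I(P_k)]\ge\sum_{k\le n}I(X_k;Y_k|Y^{k-1})-\sum_{k\le n}H(O_k)-\frac nB|\cX||\cY|\ln(B+1).
\]
Call $n$ \emph{good} if $I(P_n)>C-c$. By Fatou's lemma and Markov's inequality, we can choose $B$ so that with probability at least $1-\delta$ there are infinitely many good times. Since $Q_n\ge\lambda$, the conditional Borel--Cantelli lemma shows that, almost surely on this event, every output symbol occurs at infinitely many good times.

At a good time put $\tilde P_n=P_n+c(P^*-P_n^\circ)\ge cP^*$, and at other times put $\tilde P_n=P_n$. In both cases the output distribution is $Q_n$. Given the entire process $(X,Y)$, draw the symbols $\tilde X_n$ independently from the distributions $\tilde P_n(x)p(Y_n|x)/Q_n(Y_n)$. Either $\tilde X_n=X_n$ or both lie in $\cX^*$. Thus $d(\tilde X_n)=d(X_n)$ and $\tilde S_n-S_n\in\Gamma$.

Let $\cH_n$ be generated by $\cG_n$ and $\tilde X^{n-1}$. The latter is a function of $\cG_n$ and independent randomness. Given $\cH_n$, the pairs $(X_n,Y_n)$ and $(\tilde X_n,Y_n)$ therefore have laws $P_n(x)p(y|x)$ and $\tilde P_n(x)p(y|x)$. It follows that $D_k=\tilde S_{kB}-S_{kB}$ is a martingale with bounded increments with respect to $\cH_{kB+1}$. Such a martingale either converges or oscillates between $-\infty$ and $\infty$, and in both cases it has a finite limit point. Hence, almost surely, at least one of the events
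\[
\cA_{\gamma'}=\{|D_k-\gamma'|<\delta\text{ infinitely often}\},\qquad\gamma'\in\Gamma,
\]
occurs.

Now condition on an outcome of $(X,Y)$ in which every output occurs at infinitely many good times. We use the coupling of Mineka~\cite{Min}. Take a generator $i(x;y)-i(x';y)$ of $\Gamma$. At good times with $Y_n=y$, both $x$ and $x'$ have probability bounded away from zero. Two copies of $\tilde X_n$ can then be coupled to equal $(x,x')$ or $(x',x)$, each with the same fixed positive probability, and to agree otherwise. At all other times let them agree. The difference of the two sums is a lazy simple random walk, so it reaches any given multiple of the generator. Treating the generators in turn, and starting at any time, we can make the difference eventually equal to any given element of $\Gamma$.

Consequently the conditional probability of $\cA_{\gamma'}$ given $\tilde X^n$ depends neither on $\gamma'$ nor on $\tilde X^n$. By L\'evy's zero--one law it is $0$ or $1$. The countable union of these events is almost sure, so the value is $1$.

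Let $\tau$ be the first time $kB$ with $|D_k-\gamma|<\delta$. We have shown that $\PX{\tau<\infty}\ge1-\delta$. Put $X_n'=\tilde X_n$ for $n\le\tau$, and $X_n'=X_n$ afterwards. The event $\{\tau\ge n\}$ belongs to $\cH_n$. On it, $Y_n$ has law $p(\cdot|\tilde X_n)$ given $(\cH_n,\tilde X_n)$. Off it, $Y_n$ has law $p(\cdot|X_n)$ given $(\cH_n,X^n)$. So $(X',Y)$ is an input process with the required properties.
\end{IEEEproof}

We can now put the messages back.

\begin{lemma}\label{lem:lift}
If $M_j\ge m_j\to\infty$ and $\ln(M_j/m_j)\to0$ modulo $\Lambda_0$, then $\limsup\,(G(M_j)-G(m_j))\le0$.
\end{lemma}
\begin{IEEEproof}
Pass to a subsequence that attains the upper limit. Choose codes with times $\sigma_j$ that attain $G(m_j)$ to within $o(1)$. They may be taken deterministic, since (\ref{eq:G}) is an average over the common randomness. Continue each of them after $\sigma_j$ with i.i.d.\ $P^*$ inputs. By (\ref{eq:loss}), the resulting input processes have $\sum_n(C-I(X_n;Y_n|Y^{n-1}))$ bounded uniformly in $j$. Along a further subsequence their finite-dimensional laws converge. The limit is an input process with the same bound, so Lemma~\ref{lem:shift} applies to it.

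Fix $\delta>0$ and apply Lemma~\ref{lem:track} with $s=\ln(M_j/m_j)$, for large $j$. There is a finite set $\Gamma_\delta\subset\Gamma$, independent of $j$, such that $s-S_\nu$ is within $3\delta$ of $\Gamma_\delta$ with probability at least $1-\delta$. Fix $n$ so that the processes of Lemma~\ref{lem:shift} satisfy $\PX{|S_n'-S_n-\gamma|<\delta}\ge1-2\delta$ for all $\gamma\in\Gamma_\delta$. From now on only $j$ varies, and we write $m$ and $M$ for $m_j$ and $M_j$.

For $y\in\cY^n$ on which the $j$th code has $\sigma_j>n$, let $\pi^y$ be its posterior and put $g_j(y)=G(\pi^y)$. For other $y$ put $g_j(y)=K_2$. For large $j$ this is the terminal cost on those $y$, as no posterior probability exceeds $e^{bn}/m$. Put $\beta=E[R_n+\sum_{k\le n}d(X_k)]/C$, computed for the limit process. Splitting the $j$th code at time $n$ gives
\begin{equation}\label{eq:target}
G(m)\ge\beta+E[g_j(\bar Y)]-o(1),
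\end{equation}
where $\bar Y$ is distributed as the first $n$ outputs of the limit process.

Form a new input process as follows. Run the process of Lemma~\ref{lem:track} until time $\nu$. Choose $\gamma\in\Gamma_\delta$ nearest to $s-S_\nu$, and run the corresponding process $X'$ for $n$ further steps. The last $n$ outputs $\bar Y$, together with the companion inputs $X^n$ of Lemma~\ref{lem:shift}, have the limit law whatever $\gamma$ is. They are therefore independent of the first part. Let $\bY$ be the whole output string and $\Theta$ the seed, and put
\[
Z=\frac{P(\bY|\Theta)}{MP(\bY)},\qquad\text{so that}\qquad\ln(mZ)=(S_\nu-s)+S_n'-R_n.
\]
Here and below, $S_n'$, $S_n$ and $R_n$ refer to the last $n$ steps. Since $|\ln(mZ)|\le|S_\nu-s|+2bn$, the tail bound of Lemma~\ref{lem:track} gives
\begin{equation}\label{eq:ui}
E[\ln(1+Z)]\to0,\qquad\PX{Z>m^{-1/2}}\to0.
\end{equation}
With probability at least $1-3\delta$, the value $\ln(mZ)$ is within $4\delta$ of $S_n-R_n$. By (\ref{eq:bayes}), the law of $\ln(m\pi^y(W))$ for $W\sim\pi^y$ approaches that of $S_n-R_n$ given $\bar Y=y$. Let $\bar\mu$ be the function $\mu_Z$ computed conditionally on $\bY$. Then (\ref{eq:spec}) gives
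\begin{equation}\label{eq:match}
E\bigl[\|\bar\mu-\mu_{\pi^{\bar Y}}\|_1;\ \sigma_j(\bar Y)>n\bigr]\le14\delta+o(1).
\end{equation}

To obtain a code, give the $M$ messages independent seeds $\Theta_w$, known to the receiver, as in random coding for channel resolvability~\cite{HV}. Put $z_w=P(\bY|\Theta_w)/(MP(\bY))$, $\mathbf z=(z_w)$ and $\bar z=\sum_wz_w$. The final posterior is $\mathbf z/\bar z$, and $(\bY,z_W)$ has the law of $(\bY,Z)$. Given $(W,\Theta_W,\bY)$, every other $z_w$ has mean $1/M$. By (\ref{eq:loss}), Jensen's inequality and (\ref{eq:ui}),
\[
\loss(\nu+n)=\beta+E[\ln\bar z]/C\le\beta+E[\ln(1+Z)]/C=\beta+o(1).
\]

Let $E_0$ refer to the law under which $\bY$ is independent of the seeds. The actual law has density $\bar z$ with respect to it. Under $E_0$ and given $\bY$, the count $\mu_{\mathbf z}(r)$ is binomial with mean $\bar\mu(r)$. Its mean absolute deviation is at most $\min\{\sqrt{\bar\mu(r)},2\bar\mu(r)\}$. Split the integral at $r=m^{-1/2}$ and use the Cauchy--Schwarz inequality with $\int\bar\mu=1$. This gives
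\[
E_0\|\mu_{\mathbf z}-\bar\mu\|_1\le m^{-1/4}+2\PX{Z>m^{-1/2}}\to0.
\]
For every probability vector $\pi$ we have $\bar z\,\Delta(\mathbf z/\bar z,\pi)\le\Delta(\mathbf z,\pi)+|\bar z-1|\le2\Delta(\mathbf z,\pi)$. Together with (\ref{eq:match}), this yields
\[
E\bigl[\Delta(\mathbf z/\bar z,\pi^{\bar Y});\ \sigma_j(\bar Y)>n\bigr]\le28\delta+o(1).
\]
Use Lemma~\ref{lem:cont} on this event and $G\le K_2$ on its complement. By concatenation,
\[
G(M)\le\loss(\nu+n)+E[G(\mathbf z/\bar z)]\le\beta+E[g_j(\bar Y)]+e(\delta)+o(1),
\]
where $e(\delta)\to0$ as $\delta\to0$. Compare with (\ref{eq:target}) and let $\delta\to0$.
\end{IEEEproof}

\section{The Constant Term}
Each of the quotients $\RR/\Lambda_0$ and $\RR/\Lambda_1$ is a circle or a point. Fix $s\in\RR/\Lambda_0$, and let $M\to\infty$ with $\ln M\to s$. Apply Lemma~\ref{lem:lift} to a sequence $m_j$ that attains the lower limit of $G(M)$ and a faster sequence $M_j$ that attains the upper limit. It shows that $G(M)$ converges, say to $\kappa_a(s,t)$.

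The quantity $V$ does not depend on $a$. Applying Lemma~\ref{lem:reduce} along a sequence with $L\ge M$ therefore shows that
\[
\kappa(s,t)=\lim_{a\to\infty}\kappa_a(s,t)
\]
exists. It is the limit of $V(M,L)-N-(\ln L)/C_1$ along \emph{every} sequence with $L\ge M\to\infty$ and $(\ln M,\ln L)\to(s,t)$ in the two quotients. A diagonal argument then shows that $\kappa$ is continuous. By Lemma~\ref{lem:reduce} and compactness of the quotients,
\begin{equation}\label{eq:V}
V(M,L)=\min\Bigl\{L,\ N+\frac{\ln L}{C_1}+\kappa(\ln M,\ln L)\Bigr\}+o(1)
\end{equation}
whenever $M,L\to\infty$. This also holds for bounded $L\ge1$, because $\min\{n_0,L(1-M^{-1/2})\}\le V\le L$ by (\ref{eq:early}). So (\ref{eq:V}) is uniform in $L\ge1$.

Common randomness makes $T^*(M,\epsilon)$ convex in $\epsilon$. Hence
\[
T^*(M,\epsilon)=\sup_{L\ge0}\,(V(M,L)-\epsilon L).
\]
Since $V\le L$, omitting the values $L<1$ changes the supremum by $o(1)$. We have proved our main result.

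\begin{theorem}\label{th:two}
For every DMC with $C>0$ and $C_1<\infty$ there is a continuous function $\kappa$ on $(\RR/\Lambda_0)\times(\RR/\Lambda_1)$ such that, as $M\to\infty$,
\[
T^*(M,\epsilon)=\max_{L\ge1}\Bigl(\min\Bigl\{L,\ \frac{\ln M}C+\frac{\ln L}{C_1}+\kappa(\ln M,\ln L)\Bigr\}-\epsilon L\Bigr)+o(1),
\]
uniformly in $0<\epsilon<1$.
\end{theorem}

For fixed $\epsilon$ the maximum is easily found. Put $L^*=N+(\ln N)/C_1+\kappa(\ln M,\ln N)$. For $L\le L^*$ the objective is at most $(1-\epsilon)L^*$. On $[L^*,L^*+\sqrt N]$ the minimum equals $L^*+o(1)$. Beyond this interval, the growth of $\epsilon L$ exceeds that of the logarithmic and bounded terms. Thus
\begin{equation}\label{eq:fixed}
T^*(M,\epsilon)=(1-\epsilon)\Bigl(N+\frac{\ln N}{C_1}+\kappa(\ln M,\ln N)\Bigr)+o(1).
\end{equation}

Call the channel \emph{nonlattice} if $\Lambda_0=\Lambda_1=\RR$. This holds for Lebesgue-almost every transition matrix, since the log-ratios of any two rows then generate a dense subgroup. For a nonlattice channel $\kappa$ is a number, and inverting (\ref{eq:fixed}) gives (\ref{eq:second}). Moreover, the objective in Theorem~\ref{th:two} is concave. It is maximized at the larger of $1/(C_1\epsilon)$ and the point $L^*+o(1)$ at which the two entries of the minimum meet. Uniformly in $\epsilon$, therefore,
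\[
T^*(M,\epsilon)=o(1)+\begin{cases}
(1-\epsilon)\Bigl(N+\dfrac{\ln N}{C_1}+\kappa\Bigr),&\epsilon\ge\dfrac1{C_1N},\\[2ex]
N-\dfrac{1+\ln(C_1\epsilon)}{C_1}+\kappa,&\epsilon\le\dfrac1{C_1N}.
\end{cases}
\]

\section{Summary}
Splitting a code at the time when the true message becomes as likely as all the others together gives a converse that is tight to within an explicit constant, for every number of messages and every error probability. As the number of messages grows, the bounded remainder is described by a single function $\kappa$, which is constant for nonlattice channels. It accounts for the capacity left unused while one message emerges and for the way the final test ends.

We have not found a closed form for $\kappa$, and the compactness argument in Lemma~\ref{lem:lift} gives no rate of convergence. We also have not decided for which lattice channels $\kappa$ actually oscillates.

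\end{document}
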